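\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Smooth Stinespring dilations for curves of completely positive maps}
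\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Phi_t:\A\to B(H)$, $t\in\R$, be completely positive maps on a unital $C^*$-algebra and let $s>0$. We prove that if $\Phi$ is of H\"older--Zygmund class $\Lambda^{2s}$ in the completely bounded norm, then there are a single representation $\pi$ and an operator function $V$ such that
$$\Phi_t(a)=V(t)^*\pi(a)V(t),\qquad \norm{V}_{\Lambda^s}^2\le C_s\norm{\Phi}_{\Lambda^{2s}}.$$
The exponent is sharp and the constant depends on $s$ alone. Smooth and Gevrey curves have dilations of the same class. In particular, every $C^{2,\kappa}$ evolution of an open quantum system, of finite or infinite dimension, is the exact reduction of an evolution with a locally integrable Hamiltonian. This fails for every order of smoothness below two.
\end{abstract}

\section{Introduction}

In 1955 W. F. Stinespring \cite{St} showed that every completely positive map is a compression of a representation. When the map depends on time, one wants the compression to follow it smoothly. For quantum channels this is the problem of lifting the evolution of an open system to a Schr\"odinger evolution of a larger closed system.

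\begin{definition}
Let $\A$ be a unital $C^*$-algebra, $H$ a Hilbert space and $\Phi_t:\A\to B(H)$ a family of completely positive maps. A \textit{dilation} of $\Phi$ is a function $t\mapsto V(t)\in B(H,K)$, together with a unital $*$-representation $\pi$ of $\A$ on a Hilbert space $K$ that is independent of $t$, such that $\Phi_t(a)=V(t)^*\pi(a)V(t)$ for all $a$ and $t$.
\end{definition}

D. Kretschmann, D. Schlingemann and R. F. Werner \cite{KSW} proved that two close maps have close dilations, with a square root estimate that does not depend on the dimension. For analytic curves of channels on a matrix algebra, B. Dive, F. Mintert and D. Burgarth \cite{DMB} constructed exact Hamiltonian dilations (see also \cite{BFH}). F. vom Ende \cite{vE} asked whether non-analytic dynamics admit sufficiently regular exact dilations, and proved that Lipschitz dynamics admit approximate ones. A recent account is given in \cite{Mi}.

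For $\A=\C$ the problem is to write a nonnegative operator function as $B^*B$ with a smooth $B$. For trigonometric polynomials this is the operator Fej\'er--Riesz theorem \cite{Ro}. The square root of a nonnegative $C^2$ matrix function is locally Lipschitz by the theorem of M. I. Freidlin \cite{Fr} and R. S. Phillips and L. Sarason \cite{PS}; applied to Choi matrices, this gives Lipschitz dilations in finite dimensions. J.-M. Bony \cite{Bo} proved that a nonnegative scalar $C^{2m}$ function of one variable is a sum of two squares of $C^m$ functions. L. Korobenko and E. T. Sawyer \cite{KS1,KS2} obtained $C^{2,\delta}$ decompositions of matrix functions under additional conditions on the entries. None of these results gives a $C^1$ dilation of a general $C^\infty$ curve.

The difficulty is that the natural choices of a factor are not smooth. The square root of $t^2$ is not differentiable, the eigenvectors of a smooth matrix function may be discontinuous, and a nonzero function vanishing on an arc has no outer factor. We make no explicit choice. We describe smoothness by the rate of polynomial approximation and obtain the dilation by duality. The result is Theorem~\ref{thm:main}, which bounds the best approximations of $V$ by those of $\Phi$ with an absolute constant. It follows that exactly half of the smoothness of a curve can always be kept (Theorems~\ref{thm:holder} and~\ref{thm:sharp}), and that for matrix algebras and noninteger exponents a finite-dimensional $K$ is enough (Theorem~\ref{thm:finite}). The question from \cite{vE} is answered in Corollary~\ref{cor:ham}.

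\section{Notation and definitions}

We write $\CB$ for the Banach space of completely bounded maps $\A\to B(H)$ and $\CP$ for the cone of completely positive maps. Continuity and smoothness of $\CB$-valued functions always refer to the completely bounded norm, and those of operator functions to the operator norm. The formula $\Psi^\dagger(a)=\Psi(a^*)^*$ defines an isometric involution on $\CB$, which we apply to functions pointwise. A linear functional $T$ is \textit{Hermitian} if $T(\Psi^\dagger)=\overline{T(\Psi)}$.

Inner products and sesquilinear forms are linear in the first argument. The normalized Lebesgue measure on the unit circle $\T$ is $d\sigma$, and functions on $\T$ are identified with $2\pi$-periodic functions on $\R$. The constants hidden in $\lesssim$ and $\asymp$ depend only on the exponents of smoothness.

\subsection{Polynomial approximation of vector functions}

Let $Y$ be a Banach space. A \textit{polynomial of degree at most $n$} is a sum $P(z)=\sum_{\abs p\le n}P_pz^p$, $z\in\T$, with $P_p\in Y$. For $f\in C(\T;Y)$ let $E_n(f)$ be the uniform distance from $f$ to the set of such polynomials.

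For $s>0$ the H\"older--Zygmund space $\Lambda^s$ consists of continuous functions $f:\R\to Y$ with
$$\norm f_{\Lambda^s}=\norm f_\infty+\sup_{h>0}h^{-s}\norm{\Delta_h^{\lfloor s\rfloor+1}f}_\infty<\infty,\qquad \Delta_hf(t)=f(t+h)-f(t).$$
If $s=m+\kappa$ with an integer $m\ge0$ and $0<\kappa<1$, this is the space $C^{m,\kappa}$ with an equivalent norm. For periodic $f$ the direct and inverse theorems of approximation theory \cite[Ch.~7]{DL} give
\begin{equation}\label{eq:JB}
\norm f_{\Lambda^s}\asymp\norm f_\infty+\sup_{n\ge1}n^sE_n(f).
\end{equation}
The vector case follows from the scalar one by applying functionals, since the scalar estimates are realized by the linear de la Vall\'ee Poussin means.

A periodic $f$ is of class $C^\infty$ if and only if $E_n(f)=O(n^{-k})$ for all $k$. It is of Gevrey order $\gamma\ge1$ if and only if $E_n(f)=O(\exp(-cn^{1/\gamma}))$ for some $c>0$. Both facts are seen from the Fourier coefficients. Gevrey order $1$ means real analyticity.

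For $j\ge0$ we shall use the operators $R_j$ acting on polynomials by
\begin{equation}\label{eq:R}
R_j(z^ky)=\rho_j(k)z^ky,\qquad \rho_j(k)=\min\{1,(2^{-j}\abs k-1)_+\}.
\end{equation}
They annihilate constants, and $P-R_jP$ has degree less than $2^{j+1}$.

\subsection{A universal representation and invariant forms}

Let $\Pi_0$ be the direct sum of the GNS representations of all states of $\A$. Fix a set $\Gamma$ of cardinality greater than $\max\{\aleph_0,\dim H\}$, and let $\Pi$ be the direct sum of $\Gamma$ copies of $\Pi_0$, acting on a space $\KK$. We put $X=B(H,\KK)$ and
$$[x,y](a)=y^*\Pi(a)x,\qquad x,y\in X,\ a\in\A.$$
Then $[x,y]\in\CB$, $\norm{[x,y]}\le\norm x\norm y$ and $[x,y]^\dagger=[y,x]$.

A representation generated by the ranges of two operators defined on $H$ is a sum of at most $2\dim H$ cyclic ones, so it embeds in $\Pi$. Hence three known theorems can be stated as follows.
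\begin{itemize}
\item[(A)] Every $\Psi\in\CP$ equals $[x,x]$ for some $x\in X$ (Stinespring \cite{St}).
\item[(B)] Every $\Psi\in\CB$ equals $[x,y]$ for some $x,y\in X$ with $\norm x\norm y=\norm\Psi$ (Haagerup, Paulsen, Wittstock; see \cite[Theorem~8.4]{Pa}).
\item[(C)] For $\Psi,\Psi'\in\CP$ the Bures distance
$$d_B(\Psi,\Psi')=\inf\{\norm{x-y}:\ [x,x]=\Psi,\ [y,y]=\Psi'\}$$
does not exceed $\norm{\Psi-\Psi'}^{1/2}$ (Kretschmann, Schlingemann, Werner \cite{KSW}).
\end{itemize}

Let $G$ be the unitary group of the commutant $\Pi(\A)'$. The commutant contains two isometries $c_1,c_2$ with orthogonal ranges. We write $x_1\dotplus x_2=c_1x_1+c_2x_2$, so that
\begin{equation}\label{eq:sum}
[x_1\dotplus x_2,\,y_1\dotplus y_2]=[x_1,y_1]+[x_2,y_2].
\end{equation}

\begin{lemma}\label{lm:trans}
If $[x,x]=[y,y]$, then $y=gx$ for some $g\in G$. Consequently $x$ can be prescribed in the definition of $d_B$, and $d_B$ satisfies the triangle inequality.
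\end{lemma}

\begin{proof}
The ranges of $x$ and $y$ involve fewer than $\abs\Gamma$ summands of $\Pi$. Applying a permutation of the summands to $y$, we may assume that the closed spans of $\Pi(\A)xH$ and $\Pi(\A)yH$ are orthogonal. The map $\Pi(a)x\xi\mapsto\Pi(a)y\xi$ extends to a unitary between these reducing subspaces that intertwines $\Pi$. Let $g$ be this unitary on the first subspace, its inverse on the second, and the identity on their orthogonal complement.
\end{proof}

\begin{lemma}\label{lm:form}
Let $\omega$ be a bounded sesquilinear form on $X$ such that $\omega(gx,gy)=\omega(x,y)$ for all $g\in G$. Then $[x,y]\mapsto\omega(x,y)$ is a well defined linear functional on $\CB$ of norm at most $\norm\omega$. If $\omega$ is nonnegative, this functional is nonnegative on $\CP$.
\end{lemma}

\begin{proof}
The group $G$ spans $\Pi(\A)'$, so $\omega(cx,y)=\omega(x,c^*y)$ for every $c\in\Pi(\A)'$. In particular, $\omega$ satisfies the analogue of (\ref{eq:sum}). Suppose that $[x,y]=0$. The projection $c$ onto the closed span of $\Pi(\A)xH$ lies in the commutant, $cx=x$ and $cy=0$. Hence $\omega(x,y)=0$. Together with (\ref{eq:sum}), this shows that the functional is well defined and linear. By (B) it is defined on all of $\CB$ and has the stated norm. Positivity follows from (A).
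\end{proof}

\section{Dilations with a given rate of polynomial approximation}

\begin{theorem}\label{thm:main}
Let $\Phi:\T\to\CP$ be continuous and $\sum_kE_k(\Phi)<\infty$. Then $\Phi$ has a continuous dilation $V$ on $\T$ such that
\begin{equation}\label{eq:main}
E_{4n}(V)^2\le448\Big(E_n(\Phi)+\frac1n\sum_{k>n}E_k(\Phi)\Big),\qquad n\ge1.
\end{equation}
\end{theorem}

\begin{proof}
We reduce the statement to Theorem~\ref{thm:dual}, whose proof is independent of this one and is given in the last section. Put
$$\eps_j=2^{-j}\sum_{i\ge j}2^iE_{2^i}(\Phi),\qquad j\ge0.$$
These numbers are finite and tend to zero. Fix $J\ge1$ and let $F=F_J$ be the $J$-th Fej\'er mean of $\Phi$. It is a polynomial with values in $\CP$, and $E_n(F)\le E_n(\Phi)$ for all $n$.

Let $\PP$ be the space of $X$-valued polynomials. In the real Banach space of Hermitian elements of $C(\T;\CB)\oplus C(\T;B(H))^{J+1}$ consider the set
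$$\mathcal C=\Big\{\Big([b,b],\ \big((R_jb)^*R_jb+Y_j\big)_{j=0}^J\Big):\ b\in\PP,\ Y_j\ge0\Big\}.$$
By (\ref{eq:sum}) it is a convex cone. We claim that
\begin{equation}\label{eq:closure}
\big(F,\ (224\,\eps_jI)_{j=0}^J\big)\in\overline{\mathcal C}.
\end{equation}
By the Hahn--Banach theorem it is enough to show that every continuous functional that is nonnegative on $\mathcal C$ is nonnegative at this point. Such a functional is given by a bounded Hermitian functional $T$ on $C(\T;\CB)$ and positive functionals $\nu_0,\dots,\nu_J$ on $C(\T;B(H))$ with
\begin{equation}\label{eq:almost}
T([b,b])+\sum_{j=0}^J\nu_j\big((R_jb)^*R_jb\big)\ge0,\qquad b\in\PP.
\end{equation}
We set $\nu_j=0$ for $j>J$. Theorem~\ref{thm:dual} provides a Hermitian functional $\mu$ on $\CB$-valued polynomials such that $\mu(F)\ge0$ and
$$\abs{(\mu-T)(P)}\le28M\norm P_\infty\sum_{2^j<M}2^{-j}\norm{\nu_j},\qquad\deg P\le M.$$
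Choose polynomials $Q_i$ of degree at most $2^i$ with $\norm{F-Q_i}_\infty\le2E_{2^i}(F)$. Then $Q_i=F$ for large $i$, and $(\mu-T)(Q_0)=0$ because for $M=1$ the sum above is empty. Applying the estimate to the differences $Q_{i+1}-Q_i$ we get
$$\abs{(\mu-T)(F)}\le\sum_{i\ge0}28\cdot2^{i+1}\cdot4E_{2^i}(\Phi)\sum_{j\le i}2^{-j}\norm{\nu_j}=224\sum_j\eps_j\norm{\nu_j}.$$
Since $\norm{\nu_j}=\nu_j(I)$, we obtain $T(F)+224\sum_j\eps_j\nu_j(I)\ge\mu(F)\ge0$. This proves (\ref{eq:closure}).

Thus for every $J$ there is $b_J\in\PP$ such that
$$\norm{[b_J,b_J]-F_J}_\infty\le\frac1J,\qquad\norm{R_jb_J}_\infty^2\le224\,\eps_j+\frac1J,\quad0\le j\le J.$$
In particular $\norm{b_J}_\infty^2\le\norm\Phi_\infty+1$. Let $K$ and $\pi$ be the ultrapowers of $\KK$ and $\Pi$ along a free ultrafilter on the positive integers, and let $V(z)\xi\in K$ be the class of the sequence $(b_J(z)\xi)_J$. As $F_J\to\Phi$, the function $V$ is a dilation of $\Phi$.

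For a fixed $j$ the polynomials $b_J-R_jb_J$ have degree less than $2^{j+1}$ and uniformly bounded coefficients. They define a $B(H,K)$-valued polynomial $V_j$ of degree less than $2^{j+1}$ with $\norm{V-V_j}_\infty^2\le224\,\eps_j$. So $V$ is continuous. Finally, given $n$, choose $j$ with $n\le2^j<2n$. Since $E_k(\Phi)$ is nonincreasing,
$$\eps_j\le E_n(\Phi)+\frac2n\sum_{k>n}E_k(\Phi),$$
and (\ref{eq:main}) follows.
\end{proof}

\section{Smoothness of dilations}

\subsection{H\"older--Zygmund and Gevrey classes}

\begin{theorem}\label{thm:holder}
Let $s>0$ and let $\Phi:\R\to\CP$ belong to $\Lambda^{2s}$. Then $\Phi$ has a dilation $V\in\Lambda^s$ with $\norm V_{\Lambda^s}^2\le C_s\norm\Phi_{\Lambda^{2s}}$, where $C_s$ depends only on $s$.
\end{theorem}

\begin{proof}
We may assume that $\Phi$ is $2\pi$-periodic. Indeed, take a real $\varphi\in C_0^\infty(-1,1)$ with $\sum_{k\in\Z}\varphi(t-k)^2=1$, and a nonnegative $\chi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. If $(\pi_k,V_k)$ is a dilation on $\R$ of the $2\pi$-periodization of $\chi(t-k)\Phi_t$, then
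\begin{equation}\label{eq:glue}
\pi=\bigoplus_k\pi_k,\qquad V(t)=\bigoplus_k\varphi(t-k)V_k(t)
\end{equation}
is a dilation of $\Phi$. At most two summands are nonzero at each point, so $\norm V_{\Lambda^s}\lesssim\sup_k\norm{V_k}_{\Lambda^s}$.

Let $\Phi$ be periodic and $\norm\Phi_{\Lambda^{2s}}=1$. Every dilation satisfies $\norm V_\infty\le1$. If $s>1/2$, then (\ref{eq:JB}) and (\ref{eq:main}) give $E_{4n}(V)\lesssim n^{-s}$, and hence $\norm V_{\Lambda^s}\lesssim1$.

Now let $s\le1/2$. We first show that for some $C_0=C_0(s)$
\begin{equation}\label{eq:bures}
d_B(\Phi_t,\Phi_{t'})<C_0\abs{t-t'}^s,\qquad0<\abs{t-t'}\le1.
\end{equation}
Take $n\asymp\abs{t-t'}^{-1}$ and let $F$ be the convolution of $\Phi$ with the nonnegative Jackson kernel of degree at most $n$. It takes values in $\CP$, and $\norm{\Phi-F}_\infty\lesssim n^{-2s}$. Also $E_k(F)\lesssim k^{-2s}$ for $k<n$ and $E_k(F)=0$ for $k\ge n$, so $\norm F_{\Lambda^{3/2}}\lesssim n^{3/2-2s}$. By the case already proved,
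$$d_B(F_t,F_{t'})\lesssim n^{3/4-s}\abs{t-t'}^{3/4}\lesssim n^{-s}.$$
Now (C) and the triangle inequality give (\ref{eq:bures}).

We construct $V(t)\in X$ successively on the grids $4^{-j}\Z$. A single step of this kind, followed by interpolation with unitary paths, is used in \cite{vE}. Let $d_j$ be the supremum of $\norm{V(t)-V(t')}$ over neighbouring points of $4^{-j}\Z$. By (\ref{eq:bures}) and Lemma~\ref{lm:trans} we can define $V$ on $\Z$ with $d_0\le C_0$.

Let $t_0<t_4$ be neighbours in $4^{-j}\Z$, and put $t_i=t_0+i4^{-j-1}$ and $\eta=C_04^{-(j+1)s}$. Starting from $x_0=V(t_0)$, choose $x_1,\dots,x_4\in X$ with $[x_i,x_i]=\Phi_{t_i}$ and $\norm{x_{i+1}-x_i}\le\eta$. By Lemma~\ref{lm:trans} we have $V(t_4)=gx_4$ with $g\in G$. Let $h\in G$ be the principal fourth root of $g$, and put $V(t_i)=h^ix_i$. This agrees with the values already chosen at $t_0$ and $t_4$.

Since $\abs{e^{i\theta/4}-1}\le\frac25\abs{e^{i\theta}-1}$ for $\abs\theta\le\pi$, the spectral theorem gives
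$$\norm{(h-I)x_4}\le\tfrac25\norm{(g-I)x_4}\le\tfrac25(d_j+4\eta).$$
Also $\norm{V(t_{i+1})-V(t_i)}\le\norm{(h-I)x_4}+7\eta$. Hence $d_{j+1}\le\frac25d_j+9\eta$. As $\frac25<\frac12\le4^{-s}$, we get $d_j\lesssim4^{-js}$.

Two grid points $t,t'$ with $\abs{t-t'}\le1$ can be joined by steps between neighbours, with at most six steps of each length $4^{-j}\le\abs{t-t'}$. Therefore $\norm{V(t)-V(t')}\lesssim\abs{t-t'}^s$, and $V$ extends by continuity to the required dilation.
\end{proof}

\begin{theorem}\label{thm:smooth}
If $\Phi:\R\to\CP$ is of class $C^\infty$, or of Gevrey order $\gamma>1$, then it has a dilation of the same class. If $\Phi$ is real analytic, then it has a real analytic dilation on every bounded open interval.
\end{theorem}

\begin{proof}
Estimate (\ref{eq:main}) preserves decay faster than every power. It also preserves the decay $\exp(-cn^{1/\gamma})$, up to a change of $c$. This proves all the assertions for periodic curves. In the smooth and Gevrey cases we then use (\ref{eq:glue}) with $\varphi$ and $\chi$ of the same class. In the analytic case we may assume that the interval is $(-1,1)$. If $W(\theta)$ is an analytic dilation of the periodic curve $\Phi_{\cos\theta}$, we take $V(t)=W(\arccos t)$.
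\end{proof}

\subsection{Finite-dimensional dilations}

\begin{theorem}\label{thm:finite}
Let $\A$ be the algebra of $d\times d$ matrices, $H=\C^N$, and $s=m+\kappa$ with an integer $m\ge0$ and $0<\kappa<1$. Then in Theorem~\ref{thm:holder} one can take
$$K=\C^d\otimes\C^r,\qquad\pi(a)=a\otimes I,\qquad r=3(m+1)dN,$$
with a constant that still depends only on $s$.
\end{theorem}

\begin{proof}
Let $\norm\Phi_{\Lambda^{2s}}=1$ and let $V$ be given by Theorem~\ref{thm:holder}. Its representation has the form $a\mapsto a\otimes I$ on $\C^d\otimes\EE$ for some Hilbert space $\EE$. Let $L_t\subset\EE$ be the smallest subspace such that $\C^d\otimes L_t$ contains the ranges of $V(t),V'(t),\dots,V^{(m)}(t)$. Then $\dim L_t\le r/3$.

For dyadic rationals $t$ we choose isometries $\iota_t:L_t\to\C^r$ with the following property: if $[t_1,t_2]$ is a dyadic interval of length at most one, then $\iota_{t_1}$ and $\iota_{t_2}$ are restrictions of one isometry on $L_{t_1}+L_{t_2}$. On the integers this is done step by step in both directions. If $t_3$ is the midpoint of an interval $[t_1,t_2]$ already treated, we extend its isometry to $L_{t_1}+L_{t_2}+L_{t_3}$, which has dimension at most $r$, and let $\iota_{t_3}$ be the restriction to $L_{t_3}$.

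Put
$$W_i(t)=(I\otimes\iota_t)V^{(i)}(t),\qquad Q_t(u)=\sum_{i=0}^mW_i(t)\frac{(u-t)^i}{i!}.$$
For a dyadic interval $[t_1,t_2]$ as above, $Q_{t_2}-Q_{t_1}$ is an isometric image of the difference of two Taylor polynomials of $V$. So its $l$-th derivative at $t_1$ has norm $\lesssim(t_2-t_1)^{s-l}$ for $l\le m$. If $[t_1,t_2]\subset[t,t']$, it follows that
$$\norm{(Q_{t_2}-Q_{t_1})^{(i)}(t')}\lesssim(t_2-t_1)^\kappa(t'-t)^{m-i},\qquad0\le i\le m.$$
An interval $[t,t']$ of length at most one with dyadic rational ends splits into finitely many dyadic intervals, at most two of each length. Summing over them we obtain
$$\norm{W_i(t')-Q_t^{(i)}(t')}\lesssim(t'-t)^{s-i},\qquad0\le i\le m.$$
Also $\norm{W_i(t)}\lesssim1$. Hence the functions $W_i$ extend continuously to $\R$, $W_i'=W_{i+1}$ for $i<m$, and $\norm{W_0}_{\Lambda^s}\lesssim1$. The identity $W_0(t)^*(a\otimes I)W_0(t)=\Phi_t(a)$ holds at dyadic rationals and therefore everywhere.
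\end{proof}

\begin{remark}\label{rm:local}
The construction (\ref{eq:glue}) and the estimates in the last proof are local. So a curve that is locally of class $\Lambda^{2s}$ has a dilation that is locally of class $\Lambda^s$, with the same bound on the dimension in the setting of Theorem~\ref{thm:finite}.
\end{remark}

\subsection{Sharpness}

The exponents cannot be improved even for very simple maps. Let $\xi_1,\xi_2$ be the standard basis of $\C^2$ and $S$ the unitary that interchanges these vectors. For a function $p:\R\to[0,1]$ define
\begin{equation}\label{eq:flip}
\Phi_t(a)=(1-p(t))\,a+p(t)\,SaS,\qquad a\in B(\C^2).
\end{equation}

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For every $s>0$ there is a curve (\ref{eq:flip}) of class $\Lambda^{2s}$ that has no dilation of class $\Lambda^{s'}$ with $s'>s$.
\item There is a curve (\ref{eq:flip}) with $\Phi_0=\mathrm{id}$ that belongs to $C^{1,\kappa}$ for all $\kappa<1$ and has no dilation of bounded variation on $[0,1]$.
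\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be any dilation and $e$ the projection onto $\C\xi_2$. The vector function $f(t)=\pi(e)V(t)\xi_1$ satisfies $\norm{f(t)}^2=\scp{\Phi_t(e)\xi_1}{\xi_1}=p(t)$.

1. Take $p\in\Lambda^{2s}$ equal to $0$ for $t\le0$ and to $t^{2s}$ for small $t>0$. For every order $k\ge1$ and small $h>0$ we have $\Delta_h^kf(h-kh)=f(h)$, and this vector has norm $h^s$. So $f\notin\Lambda^{s'}$.

2. Take disjoint intervals $I_k\subset(0,1)$ of lengths $\abs{I_k}\asymp(k\log^2k)^{-1}$, $k\ge2$. Let $\chi_k$ be the copy, rescaled to $I_k$, of a fixed nonnegative function in $C_0^\infty(0,1)$ with maximum $1$, and put $p=\sum_kk^{-2}\chi_k$. For $\kappa<1$ we have $k^{-2}\abs{I_k}^{-1-\kappa}\to0$, so $p\in C^{1,\kappa}$. The variation of $\norm f=\sqrt p$ is at least $\sum_kk^{-1}=\infty$.
\end{proof}

\begin{remark}
Two refinements are not obtained here. For an integer $s$, Theorem~\ref{thm:holder} gives the Zygmund class, and we do not prove the implication from $C^{2s}$ to $C^s$ that holds in Bony's scalar theorem. Also, the space $K$ in Theorem~\ref{thm:smooth} may be infinite-dimensional even for matrix algebras.
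\end{remark}

\section{Two applications}

\subsection{Factorization of nonnegative operator functions}

For $\A=\C$ we have $\CB=B(H)$, and Theorems~\ref{thm:holder}--\ref{thm:finite} read as follows.

\begin{corollary}\label{cor:factor}
Let $A:\R\to B(H)$ be nonnegative and $A\in\Lambda^{2s}$, $s>0$. Then $A=B^*B$ for a function $B:\R\to B(H,K)$ with $\norm B_{\Lambda^s}^2\le C_s\norm A_{\Lambda^{2s}}$. If $H=\C^N$ and $s$ is not an integer, $B$ can be taken to be a matrix with $3\lceil s\rceil N$ rows, and $C_s$ does not depend on $N$. Smooth and Gevrey functions have factors of the same class, and real analytic functions have real analytic factors on bounded intervals.
\end{corollary}

Separating real and imaginary parts, we see that every nonnegative real symmetric matrix function of one variable of class $C^{4,2\delta}$, $0<\delta<1/2$, is a finite sum of squares of $C^{2,\delta}$ vector functions. This answers Problem~1 of \cite{KS1} on the line. The statement fails in three variables by an example in \cite{KS2}.

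\subsection{Hamiltonian dilations of quantum dynamics}

By a \textit{channel} we mean a normal unital completely positive map $B(H)\to B(H)$.

\begin{corollary}\label{cor:ham}
Let $\Phi_t$, $t\ge0$, be channels with $\Phi_0=\mathrm{id}$, and let $\Phi$ be locally of class $C^{2,\kappa}$ on $[0,\infty)$ for some $\kappa\in(0,1)$. Then there are a Hilbert space $\EE$, a unit vector $e\in\EE$ and bounded self-adjoint operators $\mathsf H(t)$ on $H\otimes\EE$ with the following properties. The function $\mathsf H$ is norm continuous for $t>0$, $\norm{\mathsf H(t)}=O(t^{-1/2})$ as $t\to0$, and the solution of $U'=-i\mathsf HU$, $U(0)=I$, satisfies
$$\Phi_t(a)=\iota^*U(t)^*(a\otimes I)U(t)\iota,\qquad\iota\xi=\xi\otimes e.$$
If $\dim H=d<\infty$, one can take $\dim\EE=6d^2$. For curves of class $\bigcap_{\kappa<1}C^{1,\kappa}$ such a representation with a Hamiltonian locally integrable in norm may fail to exist, already for $d=2$.
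\end{corollary}

\begin{proof}
The curve $\tau\mapsto\Phi_{\tau^2}$ is locally of class $C^{2,\kappa}$ on $\R$. By Remark~\ref{rm:local} it has a dilation $W\in C^1$, and every $W(\tau)$ is an isometry. For each $\tau$ the subrepresentation generated by $W(\tau)H$ is normal, since $\Phi_{\tau^2}$ is normal. Restricting to the closed span of these subspaces, we may assume that $\pi$ is normal, that is, $\pi(a)=a\otimes I$ on $H\otimes\EE$. If $\dim H=d$, we use Theorem~\ref{thm:finite} with $m=1$ instead.

The equality $\Phi_0=\mathrm{id}$ gives $\norm{\pi(a)W(0)\xi-W(0)a\xi}^2=0$ for all $a$ and $\xi$. Hence $W(0)=\iota$ for some unit vector $e$.

We pass from isometries to unitaries in the standard way (compare \cite[Lemma~1]{vE}). Since $(W')^*W$ is skew-adjoint, the continuous function
$$\Theta=W'W^*-W(W')^*+W(W')^*WW^*$$
is skew-adjoint, and $\Theta W=W'$. The solution of $\widetilde U'=\Theta\widetilde U$, $\widetilde U(0)=I$, is therefore unitary and satisfies $\widetilde U(\tau)\iota=W(\tau)$. It remains to put $U(t)=\widetilde U(\sqrt t)$ and $\mathsf H(t)=i\Theta(\sqrt t)/(2\sqrt t)$.

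A locally integrable Hamiltonian gives a dilation $U(t)\iota$ of locally bounded variation, so the last assertion follows from Theorem~\ref{thm:sharp}.
\end{proof}

\begin{remark}
If $\Phi\in C^\infty$, the same proof with Theorem~\ref{thm:smooth} gives a Hamiltonian that is smooth for $t>0$, on a possibly infinite-dimensional $\EE$. The singularity at $t=0$ cannot be avoided in general \cite{DMB}. For the curve (\ref{eq:flip}) with $p(t)=t$ near zero, the proof of Theorem~\ref{thm:sharp} shows that $\int_0^t\norm{\mathsf H}\ge\sqrt t$.
\end{remark}

\section{Almost positive functionals}

It remains to show that a functional satisfying (\ref{eq:almost}) is close to a positive one.

\begin{theorem}\label{thm:dual}
Let $T$ be a bounded Hermitian functional on $C(\T;\CB)$, and let $\nu_0,\dots,\nu_J$ be positive functionals on $C(\T;B(H))$ such that (\ref{eq:almost}) holds. Then there is a Hermitian linear functional $\mu$ on $\CB$-valued polynomials that is nonnegative on polynomials with values in $\CP$ and satisfies
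\begin{equation}\label{eq:dual}
\abs{\mu(P)-T(P)}\le28M\Sigma_M\norm P_\infty,\qquad\Sigma_M=\sum_{2^j<M}2^{-j}\norm{\nu_j},
\end{equation}
whenever $M\ge1$ and $\deg P\le M$.
\end{theorem}

Separation followed by a GNS construction and a unitary extension is the usual way to prove factorization theorems for polynomials; see \cite{He,McC}. If all $\nu_j$ vanish, multiplication by $z$ is unitary on the GNS space and gives $\mu=T$. In our situation it is not an isometry. We correct it to a unitary operator and show that the resulting error is quadratic in the correction. The estimate of this error on polynomials of a given degree is in the spirit of V. V. Peller's estimates of second order remainders in perturbation theory \cite{Pe}.

Let $\LL$ be the Hilbert space obtained from $\PP^{J+1}$ and the nonnegative form
$$\scp fg_\LL=2\sum_j\nu_j(g_j^*f_j)$$
by factoring out null vectors and completing. Multiplication by $z$ induces a unitary operator $Z$ on $\LL$. For $b,c\in\PP$ put
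$$Rb=(R_jb)_{j=0}^J\in\LL,\qquad\scp bc_\HH=T([b,c])+\scp{Rb}{Rc}_\LL.$$
Condition (\ref{eq:almost}) says that $\scp bb_\HH\ge\frac12\norm{Rb}_\LL^2$. Hence this form defines a Hilbert space $\HH$, and $R$ extends to an operator $\HH\to\LL$ of norm at most $\sqrt2$. The group $G$ acts unitarily on $\HH$ and $\LL$ by left multiplication. This action commutes with $Z$ and $R$, and therefore with $R^*$.

Define linear maps $D:\PP\to\LL$ and $\alpha,\beta:\PP\to\HH$ by
$$Db=R(zb)-ZRb,\qquad\alpha b=\tfrac12R^*Z^{-1}Db,\qquad\beta b=\tfrac12R^*Db.$$
They commute with $G$, and
\begin{equation}\label{eq:ab}
\norm{\alpha b}_\HH^2+\norm{\beta b}_\HH^2\le\norm{Db}_\LL^2.
\end{equation}
With $\delta_j(k)=\rho_j(k+1)-\rho_j(k)$ we have
\begin{equation}\label{eq:D}
D(z^kx)=\big(\delta_j(k)z^{k+1}x\big)_j,\qquad x\in X,\ k\in\Z.
\end{equation}
By (\ref{eq:R}), for $k\ge0$ the number $\delta_j(k)$ equals $2^{-j}$ if $2^j\le k<2^{j+1}$ and is zero otherwise. Also $\delta_j(-1-k)=-\delta_j(k)$.

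\begin{lemma}\label{lm:U}
There is a unitary operator $U$ on $\HH^4$ that commutes with $G$ and satisfies
$$U(b+\alpha b,\ \beta b,\ 0,\ 0)=(zb-\beta b,\ \alpha b,\ 0,\ 0),\qquad b\in\PP.$$
\end{lemma}

\begin{proof}
Since $[zb,zb]=[b,b]$, we have
\begin{align*}
\norm{zb}_\HH^2-\norm b_\HH^2&=\norm{R(zb)}_\LL^2-\norm{ZRb}_\LL^2=\RE\scp{Db}{R(zb)+ZRb}_\LL\\
&=2\RE\scp{\beta b}{zb}_\HH+2\RE\scp{\alpha b}b_\HH.
\end{align*}
This can be rewritten as
$$\norm{b+\alpha b}_\HH^2+\norm{\beta b}_\HH^2=\norm{zb-\beta b}_\HH^2+\norm{\alpha b}_\HH^2.$$
So $(b+\alpha b,\beta b)\mapsto(zb-\beta b,\alpha b)$ is a well defined isometry on a $G$-invariant subspace of $\HH^2$. Extend it by continuity, and by zero on the orthogonal complement. We obtain a partial isometry $W$ that commutes with $G$. Its Halmos dilation
$$U=\begin{pmatrix}W&I-WW^*\\I-W^*W&-W^*\end{pmatrix}$$
has the required properties.
\end{proof}

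For bounded linear maps $f,g:X\to\HH^4$ commuting with $G$, let $(f\mid g)$ denote the functional on $\CB$ that Lemma~\ref{lm:form} assigns to the form $\scp{fx}{gy}$. It is linear in $f$ and antilinear in $g$, its norm is at most $\norm f\norm g$, and $(Uf\mid Ug)=(f\mid g)$. We apply this to the maps
\begin{gather*}
u_kx=(z^kx,0,0,0),\\
v_kx=(\alpha(z^kx),\beta(z^kx),0,0),\qquad w_kx=(-\beta(z^kx),\alpha(z^kx),0,0),
\end{gather*}
where $k\in\Z$. Lemma~\ref{lm:U} says that $U(u_k+v_k)=u_{k+1}+w_k$, so we may put
\begin{equation}\label{eq:r}
r_k=Uu_k-u_{k+1}=w_k-Uv_k.
\end{equation}
Since $R$ annihilates constants, for a polynomial $P=\sum_pP_pz^p$ we have
$$T(P)=\sum_p(u_p\mid u_0)(P_p).$$
We define
$$\mu(P)=\sum_p(U^pu_0\mid u_0)(P_p).$$

\begin{lemma}\label{lm:pos}
The functional $\mu$ is Hermitian, and $\mu(P)\ge0$ if $P$ takes values in $\CP$.
\end{lemma}

\begin{proof}
The first assertion follows from $[x,y]^\dagger=[y,x]$ and the unitarity of $U$. For $0<t<1$ and $\zeta\in\T$ the Poisson kernel $N_t(\zeta)=\sum_pt^{\abs p}\bar\zeta^pU^p$ is a nonnegative operator commuting with $G$. By Lemma~\ref{lm:form},
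$$\sum_pt^{\abs p}(U^pu_0\mid u_0)(P_p)=\int_\T(N_t(\zeta)u_0\mid u_0)(P(\zeta))\,d\sigma(\zeta)\ge0.$$
It remains to let $t\to1$.
\end{proof}

In what follows the indices $k,l,h$ are nonnegative, and $e_p=(U^pu_0-u_p\mid u_0)$.

\begin{lemma}\label{lm:id}
For $p\ge1$ and $\Psi\in\CB$ we have
$$e_p(\Psi)=-\sum_j\lambda_j(p)\,\nu_j\big(z^p\Psi(1)\big)+e_p'(\Psi),$$
where
\begin{align*}
\lambda_j(p)&=\sum_{k+l=p-1}\delta_j(k)\big(\rho_j(l)+\rho_j(l+1)\big),\\
e_p'&=\sum_{k+l=p-1}(Uv_k\mid r_{-1-l})-\sum_{\substack{k+l+q=p-1\\q\ge1}}(U^qr_k\mid r_{-1-l}).
\end{align*}
\end{lemma}

\begin{proof}
The first expression for $r_k$ in (\ref{eq:r}) gives two telescoping sums,
$$U^pu_0-u_p=\sum_{k+h=p-1}U^hr_k,\qquad U^{-h}u_0=u_{-h}-\sum_{l=0}^{h-1}U^{l-h}r_{-1-l}.$$
Therefore
\begin{align*}
e_p&=\sum_{k+h=p-1}(r_k\mid U^{-h}u_0)\\
&=\sum_{k+l=p-1}(r_k\mid u_{-l})-\sum_{\substack{k+l+q=p-1\\q\ge1}}(U^qr_k\mid r_{-1-l}).
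\end{align*}
Using $r_k=w_k-Uv_k$ and $u_{-l}=Uu_{-1-l}-r_{-1-l}$ we get
$$(r_k\mid u_{-l})=(w_k\mid u_{-l})-(v_k\mid u_{-1-l})+(Uv_k\mid r_{-1-l}).$$
Write $\Psi=[x,y]$, so that $\Psi(1)=y^*x$. For $k+l=p-1$ formula (\ref{eq:D}) gives
\begin{align*}
(w_k\mid u_{-l})(\Psi)&=-\tfrac12\scp{D(z^kx)}{R(z^{-l}y)}_\LL=-\sum_j\delta_j(k)\rho_j(l)\,\nu_j(z^py^*x),\\
(v_k\mid u_{-1-l})(\Psi)&=\tfrac12\scp{Z^{-1}D(z^kx)}{R(z^{-1-l}y)}_\LL=\sum_j\delta_j(k)\rho_j(l+1)\,\nu_j(z^py^*x).
\end{align*}
Combining these identities proves the lemma.
\end{proof}

In the next two lemmas $P$ is a $\CB$-valued polynomial of degree at most $M$.

\begin{lemma}\label{lm:S1}
$\displaystyle\Big|\sum_j\sum_{p=1}^M\lambda_j(p)\,\nu_j\big(z^pP_p(1)\big)\Big|\le2M\Sigma_M\norm P_\infty.$
\end{lemma}

\begin{proof}
We have $\lambda_j(p)=0$ for $p\le2^j$, so only indices with $2^j<M$ contribute. Put $\psi_j(\zeta)=\sum_{k\ge0}\delta_j(k)\zeta^k$. Then $\int_\T\abs{\psi_j}^2d\sigma=2^{-j}$, and as power series
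$$\sum_{l\ge0}\big(\rho_j(l)+\rho_j(l+1)\big)\zeta^l=\frac{1+\zeta}{1-\zeta}\,\psi_j(\zeta).$$
Hence the polynomial
$$L_j(\zeta)=\zeta(1+\zeta)\psi_j(\zeta)^2(1+\zeta+\dots+\zeta^{M-1})$$
has coefficients $\lambda_j(p)$ for $1\le p\le M$ and zero coefficients for $p\le0$. Consequently
$$\sum_{p=1}^M\lambda_j(p)z^pP_p=\int_\T L_j(\zeta)P(z\bar\zeta)\,d\sigma(\zeta).$$
The norm of this integral is at most $2M2^{-j}\norm P_\infty$ for every $z\in\T$. We evaluate it at $1\in\A$, apply $\nu_j$ and sum over $j$.
\end{proof}

\begin{lemma}\label{lm:S2}
$\displaystyle\Big|\sum_{p=1}^Me_p'(P_p)\Big|\le12M\Sigma_M\norm P_\infty.$
\end{lemma}

\begin{proof}
For $\zeta\in\T$ put
$$v(\zeta)=\sum_{k<M}\zeta^kv_k,\qquad r^+(\zeta)=\sum_{k<M}\zeta^kr_k,\qquad r^-(\zeta)=\sum_{l<M}\bar\zeta^{\,l}r_{-1-l}.$$
Expanding in powers of $\zeta$, and using that $P_p=0$ for $p>M$, we see that
\begin{equation}\label{eq:int}
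\sum_{p=1}^Me_p'(P_p)=\int_\T\zeta\,\Big(Uv(\zeta)-\sum_{q=1}^M\zeta^qU^qr^+(\zeta)\ \Big|\ r^-(\zeta)\Big)\big(P(\bar\zeta)\big)\,d\sigma(\zeta).
\end{equation}
Let $\psi_{j,M}(\zeta)=\sum_{k<M}\delta_j(k)\zeta^k$; this polynomial vanishes if $2^j\ge M$. By (\ref{eq:D}),
\begin{align*}
D\Big(\sum_{k<M}\zeta^kz^kx\Big)&=\big(z\,\psi_{j,M}(\zeta z)\,x\big)_j,\\
D\Big(\sum_{l<M}\bar\zeta^{\,l}z^{-1-l}x\Big)&=\big(-\overline{\psi_{j,M}(\zeta z)}\,x\big)_j.
\end{align*}
Since $x^*x\le\norm x^2I$, the squared norms of both vectors in $\LL$ are at most $\theta(\zeta)\norm x^2$, where
$$\theta(\zeta)=2\sum_j\nu_j\big(\abs{\psi_{j,M}(\zeta z)}^2I\big),\qquad\int_\T\theta\,d\sigma\le2\Sigma_M.$$
Here $\nu_j$ acts in the variable $z$. Now (\ref{eq:ab}) and the second expression for $r_k$ in (\ref{eq:r}) give
$$\norm{v(\zeta)}\le\theta(\zeta)^{1/2},\qquad\norm{r^\pm(\zeta)}\le2\,\theta(\zeta)^{1/2}.$$
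So the integrand in (\ref{eq:int}) is bounded by $2(1+2M)\theta(\zeta)\norm P_\infty\le6M\theta(\zeta)\norm P_\infty$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
By Lemma~\ref{lm:pos} only (\ref{eq:dual}) has to be checked. We have
$$\mu(P)-T(P)=\sum_{\abs p\le M}e_p(P_p),\qquad e_0=0.$$
By Lemmas~\ref{lm:id}--\ref{lm:S2} the sum over $p\ge1$ is at most $14M\Sigma_M\norm P_\infty$ in modulus. Since $\mu$ and $T$ are Hermitian, the sum over $p\le-1$ is the complex conjugate of the sum over $p\ge1$ for the polynomial $P^\dagger$. This polynomial has the same degree and norm as $P$. Adding the two estimates we obtain (\ref{eq:dual}).
\end{proof}

\end{document}
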